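\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Span}{span}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Lr}{\mathcal L}
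\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathbf g}
\newcommand{\x}{\mathbf x}
\newcommand{\q}{\mathbf q}
\setlist[enumerate]{itemsep=0.2em,topsep=0.3em}

\begin{document}
\begin{center}
  {\Large Linear Laurent phenomenon algebras:\\[1mm]
  cluster variables, uniform bounds and polytopality}\\[5mm]
  {\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Daisey recently proved that a Laurent phenomenon algebra with a linear seed
is of finite type. We determine its cluster variables, for arbitrary
coefficients in any unique factorisation domain. We also weaken the
hypothesis: each exchange polynomial need only be linear in the variables of
its own strongly connected component. In rank $n$ there are at most
$2^n+n-1$ cluster variables, which is sharp, and at most $(8n)^n$ seeds,
which is sharp up to an exponential factor. On the way we prove that every
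Laurent phenomenon algebra of finite type, linear or not, has a polytopal
cluster complex and a basis of cluster monomials, as Lam and Pylyavskyy
predicted.
\end{abstract}

\tableofcontents

\section{Introduction}
Lam and Pylyavskyy \cite{LP} defined Laurent phenomenon algebras (LP algebras)
by extending the mutation rule of cluster algebras \cite{FZ1} from binomials
to irreducible polynomials. Cluster algebras of finite type are well
understood. Their cluster variables are indexed by almost positive roots
\cite{FZ2}, their cluster complexes are boundaries of polytopes \cite{CFZ},
and their cluster monomials form bases (see \cite{CK} for the simply laced
types). Lam and Pylyavskyy predicted that the last two properties hold for
all LP algebras of finite type \cite[Section~1]{LP}.

The main test case has been that of linear seeds. For the LP algebra of a
directed graph, the noninitial cluster variables correspond to the strongly
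connected sets of vertices \cite[Theorem~1.1]{LPlin}. Its cluster complex is
polytopal \cite{DHV,Dao}, its cluster monomials form a basis \cite{DTW}, and
the positivity conjectures hold \cite{Glew,GP}. For an arbitrary linear seed,
Lam and Pylyavskyy conjectured both finite type and polytopality
\cite[Sections~1.6--1.7]{LPlin}. Daisey \cite[Theorem~1.2]{Dai} proved finite
type by showing that each noninitial cluster variable divides a nonzero
principal minor of a matrix attached to the seed. If these minors have $s$
prime factors in all, he obtains at most $n+s$ cluster variables and
$\binom{n+s}{n}$ seeds in rank $n$.

In this paper we decide exactly which of these prime factors are cluster
variables, give bounds that do not depend on the coefficients, and prove
polytopality. Let $S=(\x,\mathbf f)$ be a seed of rank $n$ over a unique
factorisation domain $A$ with fraction field $K$. Let $\Gamma$ be the
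directed graph on $[n]$ with an edge $\ell\to t$ whenever $f^\ell$ involves
$x_t$. By a \emph{component} we mean a strongly connected component of
$\Gamma$. We call $S$ \emph{componentwise linear} if, for every component $C$
and every $\ell\in C$,
\begin{equation}\label{eq:linear}
 f^\ell=a_0^\ell+\sum_{t\in C}a_t^\ell x_t,
 \qquad a_0^\ell,\,a_t^\ell\in A[x_s:s\notin C],\qquad a_\ell^\ell=0.
\end{equation}
Every linear seed has this form. So does every seed for which $\Gamma$ is
acyclic, and so does the seed with exchange polynomials $1+x_2$, $1+x_1$,
$x_1^5+x_2^2x_4$, $1+x_1^3x_3$.

\begin{remark}
The description of the cluster variables in the graph case does not survive
special choices of coefficients. A minor can vanish, or have prime factors
which are not cluster variables. Different minors can give the same variable,
and a variable can have $x_t$ in its denominator although $t$ does not index
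a row of its minor. See Examples~\ref{ex:nine} and~\ref{ex:seven}.
\end{remark}

The answer is governed by a rank function. For a subset $I$ of a component
$C$, write $\x_I=(x_i)_{i\in I}$ and $f_I^\ell=f^\ell|_{\x_I=0}$, and put
\begin{equation}\label{eq:minor}
\begin{gathered}
 z_\ell=\frac{f^\ell}{x_\ell},\qquad
 M_I=\diag(z_\ell:\ell\in I)-(a_t^\ell)_{\ell,t\in I},\qquad
 Y_I=\det M_I,\\
 r(I)=\dim\Span\{f_I^\ell:\ell\in I\}.
\end{gathered}
\end{equation}
The span is taken over $K(x_s:s\notin C)$, and $Y_\varnothing=1$. For linear
seeds the $Y_I$ are the minors used in \cite{LPlin,Dai}. Call $I$ \emph{thin}
if $|I|\geq2$ and $r(I)\leq1$. Call $I$ \emph{admissible} if it is nonempty
and strongly connected, $r(I)\geq1$, and no proper subset of $I$ is thin.

Every singleton is admissible, and we set $P_{\{\ell\}}=f^\ell$. For a larger
admissible set $I$, regard $Y_I\prod_{i\in I}x_i$ as a polynomial in $\x_I$
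over $A[x_t:t\notin I]$. It is nonzero by Lemma~\ref{lem:independence}, and we
let $P_I$ be its quotient by the greatest common divisor of its coefficients.
Finally, put
\begin{equation}\label{eq:vI}
 v_I=P_I\prod_{t=1}^nx_t^{-\nu_t(P_I)},
\end{equation}
where $\nu_t(P)$ is the exponent of $f^t$ in $P|_{x_t\leftarrow f^t/\xi}$ for
an indeterminate $\xi$. We always count cluster variables up to $A^\times$,
and seeds up to equivalence.

\begin{thm}\label{thm:main}
An LP algebra with a componentwise linear seed of rank $n$ over a unique
factorisation domain is of finite type, and has the following properties.
\begin{enumerate}
\item Its noninitial cluster variables are exactly the $v_I$ with $I$
admissible.
\item If $\Gamma$ has $c(\Gamma)$ nonempty strongly connected subsets, there
are at most $n+c(\Gamma)\leq2^n+n-1$ cluster variables. For every $\Gamma$,
some linear seed attains the bound $n+c(\Gamma)$.
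\item There are at most $(8n)^n$ seeds.
\item The cluster complex is polytopal, and the cluster monomials form a basis.
\end{enumerate}
\end{thm}

The LP algebra of the complete graph has $\sum_{k=0}^nn!/k!\geq(n/e)^n$ seeds.
The largest possible number of seeds is therefore $e^{n\log n+O(n)}$, whereas
the bound $\binom{n+s}{n}$ is $2^{(1+o(1))n^2}$ in that example. We do not
determine the exact maximum. Part (4) is a case of a theorem which needs no
linearity, and which is also used to prove (1) and (3).

\begin{thm}\label{thm:finite}
Let $\A$ be any LP algebra of finite type and rank $n$ over a unique
factorisation domain $A$.
\begin{enumerate}
\item Its cluster complex is realised by a complete unimodular fan in $\R^n$,
which is the normal fan of a simple polytope.
\item It equals its upper algebra, and its cluster monomials form an $A$-basis.
\end{enumerate}
\end{thm}

Two recent papers are close to the second part. Cao \cite{Cao} proved that
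cluster monomials are linearly independent when the changes of cluster are
subtraction-free, and we use his comparison of Newton polytopes. Over a field,
Fei \cite{Fei2} constructed bases of upper LP algebras which are indexed by
extreme exponents and contain the cluster monomials. In that setting,
Theorem~\ref{thm:finite}(2) also follows from his result once the fan is known
to be complete. Under a coprimality hypothesis, Fei also builds basis elements
from principal minors when the exchanges are affine-linear in successive
groups of variables. Theorem~\ref{thm:main} assumes no coprimality.

Section~\ref{sec:prelim} collects the results we quote.
Section~\ref{sec:fan} constructs the fan and proves Theorem~\ref{thm:finite}.
Section~\ref{sec:components} shows that finite type can be tested one
component at a time. Section~\ref{sec:linear} finds the cluster variables of a
strongly connected linear seed. In Section~\ref{sec:count} we count seeds by a
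volume estimate and finish the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
Our conventions are those of \cite{LP,Dai}. The ambient field is
$\F=K(x_1,\ldots,x_n)$, of any characteristic. We write $h\sim_Ah'$ when
$h/h'\in A^\times$.

\subsection{Seeds and mutation}
\begin{defn}[Seed]
A \emph{seed} $S=(\x,\mathbf f)$ consists of free generators $x_1,\ldots,x_n$
of $\F$ over $K$, called its \emph{cluster}, and irreducible \emph{exchange
polynomials} $f^1,\ldots,f^n\in A[\x]$, such that no $x_t$ divides $f^\ell$
and $f^\ell$ is free of $x_\ell$. Its Laurent ring is $\Lr(S)=A[\x^{\pm1}]$.
\end{defn}

Put $z_i=f^i/x_i$. The polynomial $f^i$ is prime in
$A[z_i^{\pm1},x_t^{\pm1}:t\ne i]$. Let $\nu_i$ be the corresponding valuation
of $\F$. If the $b_k$ are Laurent polynomials free of $x_i$, then
\begin{equation}\label{eq:nu}
 \nu_i\Bigl(\sum_kb_kx_i^k\Bigr)=\min_k\bigl(k+\ord_{f^i}b_k\bigr).
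\end{equation}
In particular $\nu_i(x_i)=1$, and $\nu_i(x_t)=0$ for $t\ne i$. For
$h\in\F^\times$ put $h^\circ=h\prod_tx_t^{-\nu_t(h)}$. This is unchanged when
$h$ is multiplied by a Laurent monomial, and \eqref{eq:vI} reads
$v_I=P_I^\circ$.

\begin{defn}[Mutation]
The seed $\mu_iS$ has $y_i=(f^i)^\circ$ in place of $x_i$. The product
$\widehat{f^i}=x_iy_i$ is the \emph{exchange Laurent polynomial}. It is $f^i$
divided by a monomial in the $x_t$ with $t\ne i$. The polynomial $f^i$ is
kept, and every other $f^\ell$ which is free of $x_i$ is kept up to
$A^\times$. In each remaining $f^\ell$, one replaces $x_i$ by
$(\widehat{f^i}|_{x_\ell=0})/y_i$, deletes all prime factors shared with
$\widehat{f^i}|_{x_\ell=0}$, and multiplies by a Laurent monomial to get a
polynomial divisible by no variable. The result is defined up to $A^\times$.
\end{defn}

Thus $\Lr(\mu_iS)=A[z_i^{\pm1},x_t^{\pm1}:t\ne i]$. Seeds are
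\emph{equivalent} if their variables and exchange polynomials agree up to
$A^\times$. Mutation is well defined and involutive on equivalence classes
\cite[Section~2.2 and Lemma~3.1]{LP}.

The LP algebra $\A=\A(S)$ is generated over $A$ by the \emph{cluster
variables}, which are the members of the clusters reachable from $S$. A
\emph{cluster monomial} is a product of nonnegative powers of the variables of
one cluster. The \emph{cluster complex} $\Delta=\Delta(S)$ has the cluster
variables as vertices and the clusters as facets. A \emph{ridge} is a face
with $n-1$ vertices. The algebra is of \emph{finite type} if the units in
mutation can be chosen so that there are finitely many seeds, no two of them
equivalent.

\subsection{The upper algebra}
The \emph{upper algebra} $\U$ is the intersection of the rings $\Lr(T)$ over
all reachable seeds $T$. The Laurent phenomenon \cite[Theorem~5.1]{LP} states
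that $\A\subseteq\U$. In particular $z_i\in\U$, since $z_i$ is $y_i$ times a
monomial. We write $\Lr_0=\Lr(S)$.

\begin{prop}[Known properties]\label{prop:known}
The following hold in every LP algebra over $A$.
\begin{enumerate}
\item $\U=\Lr(S)\cap\bigcap_i\Lr(\mu_iS)$.
\item Cluster variables are prime elements of $\U$, and $\U^\times=A^\times$.
\item A noninitial cluster variable $v$ is prime in $\Lr_0$ and satisfies
$v=v^\circ$. Hence it is determined by its class modulo $\Lr_0^\times$.
\item For each cluster variable $v$ there are a field $k$ and a homomorphism
$\rho\colon\U\to k[\theta]$ to a polynomial ring in one variable, with
$\ker\rho=v\U$, $\rho(A)\subseteq k$ and $\theta\in\rho(\U)$.
\item A seed is determined up to equivalence by its cluster. If there are
finitely many cluster variables, the algebra is of finite type.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is \cite[Theorem~1.3]{Fei1}; see also \cite[Proposition~3.3]{Dai}.
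Parts (2), (3) and (4) are Lemmas~3.4, 5.3 and~3.5 of \cite{Dai}. Part (5) is
\cite[Lemma~5.5 and Proposition~5.6]{Dai}, and its first assertion goes back
to \cite[Theorem~3.1]{DL}.
\end{proof}

\section{Degree functions and the cluster fan}\label{sec:fan}
In this section $S$ is an arbitrary seed. We attach a cone to each cluster by
taking leading exponents for a generic weight. Genericity prevents leading
terms from cancelling, so no positivity is required.

\subsection{Generic degree functions}
Let $T$ be a seed with cluster $\q$, and let $\omega\in\R^n$. For a nonzero
Laurent polynomial $h=\sum_bc_b\q^b$, let $\Newt_T(h)$ be the convex hull of
its exponents, and put
\[
 \deg_{T,\omega}h=\max\{\langle\omega,b\rangle:c_b\ne0\}.
\]
This extends to a homomorphism $\F^\times\to\R$. If two elements have
different degrees, their sum has the larger of the two. We call
$\deg_{T,\omega}$ \emph{generic} if the coordinates of $\omega$ are linearly
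independent over $\mathbb Q$.

\begin{lem}\label{lem:generic}
Let $\delta=\deg_{T,\omega}$ be generic, and let $T'$ be any seed of the same
algebra, with cluster $\q'$. The numbers $\omega_i'=\delta(q_i')$ form a
$\Z$-basis of $\delta(\F^\times)$, and $\delta=\deg_{T',\omega'}$.
\end{lem}
\begin{proof}
By induction we may assume that $T'=\mu_kT$. The product $q_kq_k'$ is a
Laurent polynomial in the other variables, so
$\omega_k'\in-\omega_k+\sum_{j\ne k}\Z\omega_j$. Hence the $\omega_i'$ form a
basis of $\sum_j\Z\omega_j=\delta(\F^\times)$. Distinct Laurent monomials in
$\q'$ therefore have distinct degrees, and the degree of a Laurent polynomial
in $\q'$ is the largest degree of its terms.
\end{proof}

The set $\D$ of generic degree functions is thus independent of the seed.
Generic weights are dense in $\R^n$, and a polytope is determined by its
support function. So, for nonzero $h,h'\in\U$ and every seed $T$,
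\begin{equation}\label{eq:newton}
 \Newt_T(h)\subseteq\Newt_T(h')
 \quad\Longleftrightarrow\quad
 \delta(h)\leq\delta(h')\ \text{ for all }\delta\in\D.
\end{equation}
In particular, such an inclusion holds in all seeds as soon as it holds in
one. The next lemma is the proper Laurent monomial property of \cite{CL}. Its
proof is Cao's \cite{Cao}, with \eqref{eq:newton} replacing his positivity
hypothesis.

\begin{lem}\label{lem:proper}
Suppose that the expansion of a cluster monomial $m$ in the cluster $\q$ of a
seed $T$ has a nonzero coefficient at $\q^b$, where $b\in\Z_{\geq0}^n$. Then
$m\sim_A\q^b$, and these two monomials have the same factors with the same
multiplicities.
\end{lem}
\begin{proof}
We have $\q^b\in\U$ and $\Newt_T(\q^b)\subseteq\Newt_T(m)$. The same inclusion
holds in a seed in which $m$ is a monomial, so $\q^b=cm$ with $c\in A$. Since
$m\in\Lr(T)$, also $c^{-1}\in A$. The last assertion follows because cluster
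variables are prime in $\U$.
\end{proof}

\subsection{The cluster cones form a fan}
Fix $\delta_0\in\D$. Define a homomorphism $\g\colon\F^\times\to\Z^n$ by
$\delta_0(h)=\delta_0(\x^{\g(h)})$. By Lemma~\ref{lem:generic}, $\g$ sends each
cluster $\q$ to a basis of $\Z^n$. If $c\q^b$ is the term of largest degree in
the expansion of a nonzero $h\in\U$, then
\begin{equation}\label{eq:leading}
 \g(h)=b_1\g(q_1)+\cdots+b_n\g(q_n).
\end{equation}
For a face $\tau$ of $\Delta$, let $\cone(\tau)$ be the cone spanned by the
vectors $\g(v)$ with $v\in\tau$.

\begin{prop}\label{prop:fan}
For all faces $\tau,\tau'$ we have
$\cone(\tau)\cap\cone(\tau')=\cone(\tau\cap\tau')$. Every ridge lies in exactly
two clusters, and these are related by a mutation. If $\A$ is of finite type,
the cones cover $\R^n$.
\end{prop}
\begin{proof}
The intersection of the two cones is a rational cone, so it is spanned by its
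lattice points. By unimodularity, such a point equals $\g(m)=\g(m')$ for
cluster monomials $m$ and $m'$ supported on $\tau$ and $\tau'$. By
\eqref{eq:leading}, $m'$ occurs in the expansion of $m$ in a cluster
containing $\tau'$. Lemma~\ref{lem:proper} shows that $m$ is supported on
$\tau\cap\tau'$. This proves the first assertion.

Let $\tau$ be a ridge of the cluster $\tau\cup\{u\}$, and let $u'$ replace $u$
under mutation. Then $\g(u)+\g(u')$ lies in the linear span of $\cone(\tau)$,
so $\g(u)$ and $\g(u')$ are on opposite sides of this hyperplane. The cone of
a third cluster containing $\tau$ would share interior points with one of
these two cones, contrary to the first assertion.

Suppose that $\Delta$ is finite, and remove from $\R^n$ the cones of dimension
at most $n-2$. What remains is connected and dense. The union of all cones
meets it in a nonempty closed subset, which is also open by the previous
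paragraph. Hence this union is $\R^n$.
\end{proof}

\subsection{Polytopality in finite type}
We use the wall-crossing criterion of \cite[Lemma~2.1]{CFZ}. Consider a
complete simplicial fan with ray generators $\g(v)$, and real numbers
$\eta(v)$. Suppose that, for every pair of adjacent maximal cones
$\tau\cup\{u\}$ and $\tau\cup\{u'\}$, there are numbers $b_w$ with
\begin{equation}\label{eq:wall}
 \g(u)+\g(u')=\sum_{w\in\tau}b_w\g(w),\qquad
 \eta(u)+\eta(u')>\sum_{w\in\tau}b_w\eta(w).
\end{equation}
Then the fan is the normal fan of the simple polytope defined by the
inequalities $\langle\g(v),p\rangle\leq\eta(v)$.

For cluster algebras, the $\g$-vector fans of finite type were shown to be
polytopal in \cite{HPS}. Our choice of $\eta$ as a sum of degree functions is
suggested by the realisations as Minkowski sums in \cite{BM,AHL}. One further
summand deals with constant exchange polynomials.

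\begin{proof}[Proof of Theorem~\ref{thm:finite}(1)]
By Proposition~\ref{prop:fan}, the cones form a complete unimodular fan
realising $\Delta$. Let $\tau$ be a ridge, completed by $u$ and by $u'$. Let
$m_\tau=\prod_{w\in\tau}w^{b_w}$ be the Laurent monomial of largest
$\delta_0$-degree in the exchange Laurent polynomial $uu'$, and put
$E_\tau=uu'/m_\tau$. The equation in \eqref{eq:wall} holds with these $b_w$.
It therefore suffices to find a homomorphism
$\eta\colon\F^\times/A^\times\to\R$ which is positive on every $E_\tau$.

Each $E_\tau$ is a Laurent polynomial in $\tau$ with nonzero constant term. By
Lemma~\ref{lem:generic}, $\delta(E_\tau)\geq0$ for all $\delta\in\D$. If
$E_\tau$ has another term, choose $\delta_\tau\in\D$ which is positive on that
term, so that $\delta_\tau(E_\tau)>0$. Otherwise the exchange polynomial has a
single term. By the seed axioms it is then a prime of $A$, and so is $E_\tau$.

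Let $\lambda\colon\F^\times\to\Z$ be the homomorphism which sends each prime of
$\Lr_0$ to $1$ and each unit to $0$. Put
\[
 \eta=\lambda+R\sum_{\tau:\,E_\tau\notin A}\delta_\tau .
\]
If $E_\tau\in A$, then $\eta(E_\tau)=1$. For the finitely many other ridges,
$\eta(E_\tau)>0$ once $R$ is large.
\end{proof}

\subsection{Cluster monomials form a basis}
\begin{proof}[Proof of Theorem~\ref{thm:finite}(2)]
Fix a representative of each cluster variable. By Lemma~\ref{lem:proper}, the
coefficient of $\q^b$ in a linear combination of cluster monomials equals the
coefficient of $\q^b$ in the Laurent expansion of that combination in $\q$.
Hence the cluster monomials are linearly independent.

We show that each nonzero $h\in\U$ lies in their $A$-span, by induction on the
number of lattice points of $\Newt_S(h)$. By Proposition~\ref{prop:fan},
$\g(h)$ lies in the cone of some seed $T$, with cluster $\q$. By
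\eqref{eq:leading}, the leading term of $h\in\Lr(T)$ is $c\q^b$ with $c\in A$
and $b\geq0$. Put $h'=h-c\q^b\in\U$, and suppose that $h'\ne0$. We have deleted
one term of the expansion in $T$, so $\Newt_T(h')\subseteq\Newt_T(h)$ and
$\delta_0(h')<\delta_0(h)$. By \eqref{eq:newton}, $\Newt_S(h')$ is contained in
$\Newt_S(h)$, and it omits the lattice point $\g(h)$. The induction hypothesis
applies to $h'$. Thus the cluster monomials span $\U$, and $\A=\U$.
\end{proof}

\begin{remark}
The first paragraph identifies every coefficient in this basis with a Laurent
coefficient. In finite type, Laurent positivity therefore implies that products
of cluster variables expand positively in cluster monomials. For graph LP
algebras, these two positivity properties are proved in \cite{Glew} and
\cite{GP} respectively.
\end{remark}

\section{Freezing and strongly connected components}\label{sec:components}
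The seed $S$ is still arbitrary. If $\sigma$ is a subset of the cluster of a
seed $T$, let $T/\sigma$ be the seed over $A[\sigma^{\pm1}]$ formed by the
other variables and their exchange polynomials. Up to equivalence,
$T\mapsto T/\sigma$ commutes with mutation at a variable outside $\sigma$
\cite[Section~3.5]{LP}. Hence every seed reachable from $T/\sigma$ is
equivalent to $T'/\sigma$, where $T'$ is reached from $T$ without mutating
$\sigma$.

For $I\subseteq[n]$ put $S_I=S/\x_{[n]\setminus I}$. Its Laurent ring is again
$\Lr_0$. Each cluster variable $u$ of $S_I$ is a cluster variable $\phi(u)$ of
$S$ times a unit of $A[x_t^{\pm1}:t\notin I]$. By
Proposition~\ref{prop:known}(3), $\phi(u)$ is well defined: $\phi(x_i)=x_i$,
and if $u$ is noninitial then $\phi(u)=u^\circ$ is noninitial.

\begin{prop}\label{prop:join}
Let $[n]=I\sqcup J$ with $I,J$ nonempty, and suppose that $\Gamma$ has no edge
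from $J$ to $I$. If $S_I$ and $S_J$ are of finite type, then every cluster of
$S$ equals $\phi(\alpha)\cup\phi(\beta)$ for some clusters $\alpha$ of $S_I$
and $\beta$ of $S_J$.
\end{prop}
\begin{proof}
The pairs $(x_j,f^j)$ with $j\in J$ form a seed $S'$ over $A$. Adjoining
Laurent indeterminates to the coefficient ring does not affect mutation, so we
may take the cluster variables of $S_J$ to be those of $S'$. Let $u$ be one of
them. It lies in $A[\x_J^{\pm1}]$, hence in $\Lr_0$ and in $\Lr(\mu_iS)$ for
$i\in I$. It also lies in $\Lr(\mu_jS')\subseteq\Lr(\mu_jS)$ for $j\in J$.
Thus $u\in\U$ by Proposition~\ref{prop:known}(1). All $\nu_t(u)$ are
nonnegative, so $\phi(u)$ divides $u$ in $\U$.

We first show that $\phi(\alpha)\cup\phi(\beta)$ is always a face of
$\Delta(S)$. Mutations at positions in $I$ lead from $S$ to a seed $T$ with
cluster $\phi(\alpha)\cup\x_J$. They change the polynomials $f^j$, $j\in J$,
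only by units. Hence $T/\phi(\alpha)$ is equivalent to $S'$ with the
indeterminates $\phi(\alpha)^{\pm1}$ adjoined. It follows that there is a
cluster $\q\supseteq\phi(\alpha)$ of $S$ in which every $u\in\beta$ is a
Laurent monomial, up to $A^\times$. The prime $\phi(u)$ then divides, in $\U$,
a product of members of $\q$. So $\phi(u)\in\q$.

Thus $\phi$ is a simplicial map from the join $\Delta(S_I)*\Delta(S_J)$ to
$\Delta(S)$. The join is finite of dimension $n-1$, and each of its ridges
lies in two facets by Proposition~\ref{prop:fan}. The sum of its facets is
therefore a cycle with coefficients in $\Z/2\Z$. Let $\gamma$ be the image of
this cycle. The initial cluster occurs in $\gamma$, since the initial facet of
the join is its only preimage. If a cluster occurs in $\gamma$, so do all its
mutations, because $\gamma$ is a cycle and each ridge of $\Delta(S)$ lies in
exactly two clusters. Hence every cluster occurs in $\gamma$.
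\end{proof}

\begin{cor}\label{cor:components}
A seed $S$ is of finite type if and only if $S_C$ is of finite type for every
component $C$. In that case, the noninitial cluster variables of $S$ are the
elements $u^\circ$ with $u$ a noninitial cluster variable of some $S_C$. The
number of seeds of $S$ is at most the product of the numbers of seeds of the
$S_C$.
\end{cor}
\begin{proof}
Finite type passes to each $S_C$ by freezing. For the rest, apply
Proposition~\ref{prop:join} with $J$ a component having no outgoing edge, use
Proposition~\ref{prop:known}(5), and induct on the number of components.
\end{proof}

\section{Linear seeds and admissible sets}\label{sec:linear}
From now until the proof of Theorem~\ref{thm:main}, we assume that $S$ is
linear, that $\Gamma$ is strongly connected, and that $n\geq2$. Each $f^\ell$
is then nonconstant, so every $\nu_t$ vanishes on $K^\times$. Put
$\Lr_K=K[\x^{\pm1}]$. A noninitial cluster variable $v$ remains prime in
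$\Lr_K$. Otherwise it would be a unit $c\x^b$, and $v=v^\circ$ would force
$v\in K$. For every $I\subseteq[n]$, the definition of the $z_\ell$ gives
\begin{equation}\label{eq:system}
 M_I\,\x_I=(f_I^\ell)_{\ell\in I}.
\end{equation}

\subsection{A dimension count}
The next two lemmas do not use the seed axioms or strong connectivity. They
hold for any $n$, any $I\subseteq[n]$, and any polynomials $f^i\in K[\x]$,
$i\in I$, of degree at most one with $f^i$ free of $x_i$. The first is the
linear case of a count of strata which also appears in
\cite[Section~1.2]{Fei2}.

\begin{lem}\label{lem:dimension}
Let $\kappa$ be a field generated over $K$ by elements $\xi_1,\ldots,\xi_n$ and
$\zeta_i$, $i\in I$, such that $\xi_i\zeta_i=f^i(\xi)$ for $i\in I$. Put
$J=\{i\in I:\xi_i=0\}$. Then $\kappa$ has transcendence degree at most
$n-r(J)$. If equality holds, the ideal of relations among the $\zeta_j$,
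$j\in J$, and the $\xi_t$, $t\notin J$, is generated by the $f_J^j$ with
$j\in J$.
\end{lem}
\begin{proof}
These $n$ elements generate $\kappa$, since $\zeta_i=f^i(\xi)/\xi_i$ for
$i\in I\setminus J$. They satisfy $f_J^j(\xi)=0$ for $j\in J$. This system of
affine-linear equations is thus consistent, and so generates a prime ideal of
height $r(J)$. Both assertions follow.
\end{proof}

\begin{lem}\label{lem:independence}
Suppose that $r(J)\geq1$ for every nonempty $J\subseteq I$. Then the $z_i$,
$i\in I$, and the $x_t$, $t\notin I$, are algebraically independent over $K$.
In particular $Y_I\ne0$.
\end{lem}
\begin{proof}
Let $\kappa$ be generated over $K$ by indeterminates $\zeta_i$, $i\in I$, and
$\xi_t$, $t\notin I$. The equations $\xi_i\zeta_i=f^i(\xi)$ are linear in the
unknowns $\xi_i$, $i\in I$. Their determinant contains $\prod_i\zeta_i$ with
coefficient one, so they have a solution in $\kappa$. By
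Lemma~\ref{lem:dimension}, no $\xi_i$ vanishes. Hence $\xi_1,\ldots,\xi_n$
generate $\kappa$, and are algebraically independent. The isomorphism
$K(\x)\to\kappa$ with $x_t\mapsto\xi_t$ sends $z_i$ to $\zeta_i$, and $Y_I$ to
the determinant above.
\end{proof}

The conclusion $Y_I\ne0$ is also contained in \cite[Proposition~4.6]{Dai}.

\subsection{Every noninitial variable comes from an admissible set}
The following lemma extends \cite[Lemma~4.7]{Dai} from sets of rank zero to
sets of rank one.

\begin{lem}[Cofactors of a thin set]\label{lem:cofactor}
Let $|J|\geq2$. Suppose that $f_J^\ell=c_\ell e$ for all $\ell\in J$, where
$c\in A^J$ and $e\in A[x_t:t\notin J]$ may be zero. Then there is $Z\in\U$ with
\[
 \adj(M_J)\,c=Z\,\x_J,\qquad Y_J=eZ.
\]
For each $j\in J$, the element $x_jZ$ is a polynomial over $A$ in the $z_i$,
$i\in J\setminus\{j\}$, of degree at most one in each of them.
\end{lem}
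\begin{proof}
Put $u=\adj(M_J)c$. The entry $u_j$ is the determinant of $M_J$ with column $j$
replaced by $c$. It is thus a polynomial of the stated kind, and lies in $\U$.
Equation \eqref{eq:system} gives $Y_J\x_J=eu$, and hence
$e(x_iu_j-x_ju_i)=0$. This computation remains valid when $e$ is replaced by
an indeterminate in the formula
$z_\ell=(c_\ell e+\sum_{t\in J}a_t^\ell x_t)/x_\ell$. Cancelling the
indeterminate and specialising it to $e$, we obtain $x_iu_j=x_ju_i$ in all
cases. For $i\ne j$, the elements $x_i$ and $x_j$ are nonassociated primes of
$\U$. So the common ratio $Z=u_j/x_j$ lies in $\U$.
\end{proof}

Let $I$ be admissible. If $I$ is thin, then $r(I)=1$, and we let
$e_I\in A[x_t:t\notin I]$ be a primitive polynomial spanning the same line as
the $f_I^\ell$. By Gauss's lemma, $f_I^\ell=c_\ell e_I$ with $c_\ell\in A$. If
$I$ is not thin, put $e_I=1$. By Lemmas~\ref{lem:independence}
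and~\ref{lem:cofactor},
\[
 Z_I=Y_I/e_I
\]
is a nonzero element of $\U$ in both cases.

\begin{prop}\label{prop:necessary}
Every noninitial cluster variable $v$ divides $Z_I$ in $\U$ for some admissible
set $I$.
\end{prop}
\begin{proof}
We begin with Daisey's maximum-degree argument \cite[Theorem~5.1]{Dai}. Take
$\rho\colon\U\to k[\theta]$ as in Proposition~\ref{prop:known}(4). The
polynomials $\rho(x_\ell)$ are nonzero, because $v$ is not associated to the
prime $x_\ell$. They are not all constant, since otherwise $\rho$ would extend
to a map $\Lr_0\to k$ and would miss $\theta$. Let $d>0$ be their largest
degree, and let $I_0$ be the set of indices at which it is attained. For
$\ell\in I_0$, the relation $x_\ell z_\ell=f^\ell$ shows that
$\rho(z_\ell)\in k$. The coefficients of $\theta^d$ in these relations give a
nonzero kernel vector of $\rho(M_{I_0})$. Thus $\rho(Y_{I_0})=0$.

Now choose a minimal $I\subseteq I_0$ with $\rho(Y_I)=0$. It is nonempty. It is
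also strongly connected, because $Y_I$ is the product of the minors of the
strongly connected components of $I$.

Let $J\subseteq I$ be thin, and fix $j\in J$. For any $c$, $e$ and $Z$ as in
Lemma~\ref{lem:cofactor}, the product $\rho(x_j)\rho(Z)$ is a polynomial in the
constants $\rho(z_i)$, so it lies in $k$. Since $\rho(x_j)$ has degree $d>0$,
we get $\rho(Z)=0$. If $r(J)=0$, take $e=0$ and let $c$ be the $j$th unit
vector. Then $x_jZ=Y_{J\setminus\{j\}}$ has zero residue, which contradicts the
minimality of $I$. So $r(J)=1$, and we take $e$ primitive and nonzero. Then
$\rho(Y_J)=\rho(e)\rho(Z)=0$, and minimality gives $J=I$.

Hence $I$ is admissible. Whether or not it is thin, we have shown that
$\rho(Z_I)=0$.
\end{proof}

There are finitely many $Z_I$, each with finitely many prime factors in
$\Lr_0$. So $S$ is of finite type by Proposition~\ref{prop:known}(3) and (5),
as in \cite{Dai}, and its fan is complete.

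\subsection{Every admissible set gives a cluster variable}
Write $\deg_I$ for the total degree in $\x_I$. The complete fan supplies a
cluster variable on which $\deg_I$ is negative. We show that this variable has
to be $v_I$.

\begin{prop}\label{prop:sufficient}
Let $I$ be admissible. Then $v_I$ is a noninitial cluster variable, and it is
associated to $Z_I$ in $\Lr_K$. No other noninitial cluster variable divides
$Z_I$.
\end{prop}
\begin{proof}
If $I=\{\ell\}$, then $Z_I=z_\ell$ is prime in $\Lr_0$ and $v_I=y_\ell$, so the
claim holds. Assume that $|I|\geq2$. By Lemma~\ref{lem:independence},
\[
 B=K[z_i,\,x_t:i\in I,\ t\notin I]\subseteq\Lr_K
\]
is a polynomial ring in $n$ variables. By \eqref{eq:system} and Cramer's rule,
it contains $\Pi_i=x_iY_I$ for each $i\in I$.

\emph{Step 1: elements of $B$ of negative degree.}
Every $H\in B$ has $\deg_IH\leq0$. Its part $\bar H$ of degree zero is obtained
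by substituting $\bar z_i=\sum_{t\in I}a_t^ix_t/x_i$ for $z_i$. After this
substitution $M_I$ annihilates $\x_I$, so $\bar Y_I=0$. For $j\in I$, apply
Lemma~\ref{lem:independence} to the forms $\sum_{t\in I}a_t^ix_t$ and the set
$I\setminus\{j\}$. Its hypothesis holds because $I$ is strongly connected. It
shows that
\begin{equation}\label{eq:bar}
 \bar H\ne0\quad\text{whenever $H\in B$ is nonzero and free of some $z_j$.}
\end{equation}
The kernel of $H\mapsto\bar H$ is therefore a prime ideal of height one, whose
generator involves every $z_j$. This generator divides $Y_I$, which has degree
one in each $z_j$ and contains $\prod_jz_j$ with coefficient one. So the kernel
is $Y_IB$. Thus $Y_I$ is prime in $B$, we have $\deg_IY_I<0$, and $\deg_IH=0$
for $H\in B\setminus Y_IB$.

\emph{Step 2: a cluster variable of negative degree.}
Choose $\delta_0=\deg_{S,\omega}$ with $\omega$ generic and close to the
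indicator vector $\mathbf 1_I$. As there are finitely many cluster variables,
we may assume that $\deg_Iv=\langle\mathbf 1_I,\g(v)\rangle$ for all of them.
The fan is complete, so some cluster variable $w$ has $\deg_Iw<0$. It is not
initial.

\emph{Step 3: the denominator of $w$ over $B$.}
Since $w\in\Lr_0$, each prime of $B$ in the denominator of $w$ divides $Y_I$,
some $\Pi_j$, or some $x_t$ with $t\notin I$. Let $\varphi$ be a prime factor
of $\Pi_j$ which does not divide $Y_Ie_I$. The local ring $B_{(\varphi)}$
contains every $x_i=\Pi_i/Y_I$, and its residue field has transcendence degree
$n-1$. Apply Lemma~\ref{lem:dimension} to the residues of the $x_t$ and $z_i$.
The set $J$ contains $j$, so $r(J)=1$ and equality holds in that lemma.

If $|J|\geq2$, then $J=I$ is thin and $e_I$ has zero residue, contrary to the
choice of $\varphi$. So $J=\{j\}$, and the relations among the residues of
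$z_j$ and the $x_t$, $t\ne j$, are generated by $f^j$. As $f^j$ divides no
variable, none of these residues is zero. Therefore
$w\in\Lr(\mu_jS)\subseteq B_{(\varphi)}$.

It follows that
\[
 w=Y_I^m\,H/G,\qquad m\in\Z,\quad H\in B\setminus Y_IB,
\]
where $G$ is a product of powers of $e_I$ and of the $x_t$ with $t\notin I$.
Step~1 gives $\deg_Iw=m\deg_IY_I$, so $m\geq1$. Hence $Z_I$ divides $Gw$ in
$\Lr_K$.

\emph{Step 4: $Z_I$ is associated to $w$ in $\Lr_K$.}
Suppose that $e_I$ is not a unit of $\Lr_K$. Then it is prime, $I$ is thin, and
$z_i\equiv\bar z_i$ modulo $e_I$ for $i\in I$. Fix $j\in I$. By
Lemma~\ref{lem:cofactor} and \eqref{eq:bar}, $x_jZ_I$ is congruent modulo $e_I$
to a nonzero Laurent polynomial in $\x_I$. Since $e_I$ is free of $\x_I$, it
does not divide $Z_I$. In all cases, then, $Z_I$ is coprime to $G$, and so
divides the prime $w$.

If $Z_I$ were a unit $c\x^b$, then $b_t=\nu_t(Z_I)\geq0$ for all $t$, because
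$Z_I\in\U$. This contradicts $\deg_IZ_I<0$. So $Z_I$ is associated to $w$. Any
noninitial cluster variable dividing $Z_I$ is associated to $w$ in $\Lr_K$.
Both are prime in $\Lr_0$, so they are associated there, and they coincide by
Proposition~\ref{prop:known}(3).

\emph{Step 5: the formula for $w$.}
Write $w=\pi^\circ$ with $\pi$ a prime of $A[\x]$. Suppose that $\pi$ is free
of $\x_I$. Each $f^i$ with $i\in I$ involves a variable of $\x_I$, so
$\nu_i(\pi)=0$ by \eqref{eq:nu}. This gives $\deg_Iw=0$, which is false. Hence
$\pi$ involves $\x_I$. By Step~4, $Y_I$ is the product of $\pi$, a Laurent
monomial, and an element of $K[x_t:t\notin I]$. So $P_I$ is $\pi$ times a
monomial, up to $A^\times$, and $v_I=P_I^\circ\sim_Aw$.
\end{proof}

\begin{example}\label{ex:nine}
Over $\Z$, take $f^1=1+x_2+x_3$, $f^2=1+x_1+2x_3$ and $f^3=1+x_1+x_2$. The sets
$\{1,3\}$ and $\{2,3\}$ are thin, so the admissible sets are the singletons and
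the pairs. The noninitial cluster variables are $z_1,z_2,z_3$ and
\[
 v_{\{1,2\}}=\frac{f^1f^2-x_1x_2}{x_1x_2x_3},\qquad
 v_{\{1,3\}}=\frac{f^3+x_3}{x_1x_3},\qquad
 v_{\{2,3\}}=\frac{f^3+2x_3}{x_2x_3}.
\]
The factors $1+x_2$ of $Y_{\{1,3\}}$ and $1+x_1$ of $Y_{\{2,3\}}$ give no
cluster variables, and $Y_{\{1,2,3\}}=x_3v_{\{1,3\}}v_{\{2,3\}}$. There are $9$
cluster variables. Since $\Delta$ is a $2$-sphere, there are $14$ seeds. The
bounds of \cite{Dai} are $11$ and $165$.
\end{example}

\begin{example}\label{ex:seven}
Take $f^1=x_2+x_3$, $f^2=x_1+x_3$ and $f^3=x_1+x_2$. Here $Y_{\{1,2,3\}}=0$.
The three pairs are admissible, and each gives the variable
$(x_1+x_2+x_3)/(x_1x_2x_3)$. There are $7$ cluster variables and $10$ seeds.
\end{example}

\section{Counting seeds}\label{sec:count}
Each seed spans a lattice simplex of volume $1/n!$, and these simplices have
disjoint interiors. It therefore suffices to bound the vectors $\g(v)$. The
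main task is to control the denominator in \eqref{eq:vI}.

\subsection{A bound on denominators}
\begin{lem}\label{lem:denominators}
Let $I\subseteq[n]$ be nonempty and have no thin subset. Let $H$ be a nonzero
polynomial over $K$ in the $z_i$, $i\in I$, of degree at most one in each, and
put $N=H\prod_{i\in I}x_i\in K[\x]$. Then $\sum_t\nu_t(N)\leq3n$.
\end{lem}
\begin{proof}
Replace each $a_0^\ell$ by $a_0^\ell x_0$, where $x_0$ is a new variable. The
$f^\ell$ become elements of $\Lambda=\Span(x_0,\ldots,x_n)$, and $N$ becomes a
form of degree $|I|$. It is nonzero by Lemma~\ref{lem:independence}. Write
$d_t$ for the value of $\nu_t$ on the original $N$. For $X\subseteq[n]$ put
$L_X=\Span\{x_i,f^i:i\in X\}$. By \eqref{eq:nu},
\begin{equation}\label{eq:multiplicity}
 N\in(x_t,f^t)^{d_t}.
\end{equation}

We have $\dim L_X=|X|+r(X)$, so $r$ is submodular. The set $[n]$ is thin, so
there is an index $s\notin I$. By \eqref{eq:multiplicity}, $d_s\leq n$. Every
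nonempty $X\subseteq[n]\setminus\{s\}$ has $r(X)\geq1$, because $\Gamma$ is
strongly connected. Call such a set \emph{tight} if $r(X)=1$. Singletons are
tight, and they are the only tight subsets of $I$. If two tight sets meet,
submodularity shows that their union and intersection are tight. For $t\ne s$,
let $X_t$ be the largest tight subset of $I\cup\{t\}$ containing $t$, and put
$J_t=X_t\cap I$.

\emph{Step 1: $d_t\leq|J_t|$ for $t\ne s$.}
Put $L=L_{X_t}$, choose a decomposition $\Lambda=L\oplus\Lambda'$, and let
$p\colon\Lambda\to\Lambda'$ be the projection. For nonempty
$X\subseteq I\setminus J_t$, the maximality of $X_t$ gives
$r(X\cup X_t)\geq2$. Hence
\begin{equation}\label{eq:hall}
 \dim p(L_X)=\dim L_{X\cup X_t}-\dim L\geq|X|+1.
\end{equation}
Rado's theorem \cite{Rado} states that a finite family of subspaces has
linearly independent representatives if any $m$ of them span a space of
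dimension at least $m$. So there are independent vectors
$x_i'\in p(L_{\{i\}})$ for $i\in I\setminus J_t$. Extend them to a basis of
$\Lambda'$. Each plane $p(L_{\{i\}})$ is then spanned by $x_i'$ and a form
$h^i$ free of $x_i'$. By \eqref{eq:hall} and Lemma~\ref{lem:independence}, the
ratios $h^i/x_i'$ are algebraically independent. The same holds for
$z_i'=p(f^i)/p(x_i)$, which are fractional linear transforms of these ratios.

The $z_j$ with $j\in J_t$ are algebraically independent by
Lemma~\ref{lem:independence}. They are ratios of forms in $L$, while the $z_i'$
are ratios of forms in $\Lambda'$, so the two families are jointly independent.
Grade polynomials by giving $L$ degree one and $\Lambda'$ degree zero. The part
of $N$ of degree $|J_t|$ is
\[
 \prod_{j\in J_t}x_j\prod_{i\in I\setminus J_t}p(x_i)\cdot
 H\bigl((z_j)_{j\in J_t},(z_i')_{i\in I\setminus J_t}\bigr)\ne0.
\]
Since $x_t,f^t\in L$, the inclusion \eqref{eq:multiplicity} shows that $N$ has
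no part of degree less than $d_t$. Hence $d_t\leq|J_t|$.

\emph{Step 2: summing over $t$.}
For $t\in I$ we have $J_t=\{t\}$, and these indices contribute at most $n$. For
the others, start from the family of singletons of $I$, and treat in turn each
$t\notin I\cup\{s\}$ with $J_t\ne\varnothing$. At each stage, merge $X_t$ with
all members of the family that it meets. The family always consists of disjoint
tight sets covering $I$. When $t$ is treated, no member contains $t$. A nonempty
intersection of $X_t$ with a member is thus a tight subset of $I$, and so a
singleton. Therefore $X_t$ meets exactly $|J_t|$ members, and the size of the
family drops by $|J_t|-1$. It follows that
\[
 \sum_{t\notin I\cup\{s\}}|J_t|\leq(|I|-1)+(n-1-|I|)\leq n.
\]
Adding $d_s\leq n$ proves the lemma.
\end{proof}

\subsection{The volume estimate}
\begin{prop}\label{prop:seeds}
The algebra $\A(S)$ has at most $(8n)^n$ seeds.
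\end{prop}
\begin{proof}
Let $v$ be a noninitial cluster variable. By Propositions~\ref{prop:necessary}
and~\ref{prop:sufficient}, it is associated in $\Lr_K$ to $Z_I$ for some
admissible $I$. If $I$ is not thin, apply Lemma~\ref{lem:denominators} to $I$
and $H=Y_I$. If $I$ is thin, choose $j\in I$ and apply it to $I\setminus\{j\}$
and $H=x_jZ_I$, as Lemma~\ref{lem:cofactor} permits. In both cases $N$ is a
polynomial of degree at most $n$, and $v=cN^\circ$ with $c\in K^\times$. Hence
\[
 \|\g(v)\|_1\leq\|\g(N)\|_1+\sum_t\nu_t(N)\leq4n.
\]
The initial variables also satisfy this bound.

For each cluster $\q$, the simplex with vertices $0,\g(q_1),\ldots,\g(q_n)$ has
volume $1/n!$. These simplices have disjoint interiors by
Proposition~\ref{prop:fan}. They lie in the $\ell^1$-ball of radius $4n$, whose
volume is $(8n)^n/n!$. Since seeds are determined by their clusters, the bound
follows.
\end{proof}

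\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ now be any componentwise linear seed. For each component $C$, the seed
$S_C$ is linear over the unique factorisation domain $A[x_s^{\pm1}:s\notin C]$,
and its graph is strongly connected. Its admissible sets are the admissible
sets of $S$ contained in $C$. Its polynomials $P_I$ agree with those of $S$ up
to units of $\Lr_0$.

If $C=\{\ell\}$, then $S_C$ has two seeds, and its noninitial variable is
associated to $f^\ell$ in $\Lr_0$. If $|C|\geq2$, then
Propositions~\ref{prop:necessary} and~\ref{prop:sufficient} show that $S_C$ is
of finite type, and that its noninitial variables are, up to units of $\Lr_0$,
the $P_I$ with $I\subseteq C$ admissible. Corollary~\ref{cor:components} gives
finite type and (1).

Admissible sets are strongly connected, which gives the bound in (2). The graph
LP algebra of $\Gamma$ has exactly $n+c(\Gamma)$ cluster variables
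\cite[Theorem~1.1]{LPlin}, so the bound is attained. By
Corollary~\ref{cor:components} and Proposition~\ref{prop:seeds}, the number of
seeds is at most $\prod_C(8|C|)^{|C|}\leq(8n)^n$, which is (3). Finally, (4)
follows from Theorem~\ref{thm:finite}.
\end{proof}

\end{document}
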